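# The sharp trade-off between touching and crossing pairs of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pach and Tóth proved that $n$ plane curves with $t\ge 10n$ touching pairs determine $c\ge 10^{-5}t^2/n^2$ crossing pairs. We prove that $t\le (n-2)(2+\sqrt{4c+1})$ for every family of $n\ge3$ curves. This gives the optimal asymptotic constant, which is $1/4$. We also determine the minimum number of crossing pairs asymptotically for all $n\ll t\le \frac{11}{49}n^2$, and exactly for all $t\le 10^{-5}n^2$.

## 1. Introduction

A *curve* is a simple open arc in the plane. All families of curves are in *general position*: two curves have finitely many common points, and no three have a common point. Two curves *touch* if they have exactly one common point and neither passes to the other side of the other there. Any other intersecting pair *crosses*.

The journal version of [7] allows a touching pair to have several such common points. All our statements and proofs hold under either convention.

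Let $T(n,c)$ be the maximum number of touching pairs among $n$ curves with at most $c$ crossing pairs. Let $F(n,t)$ be the minimum number of crossing pairs among $n$ curves with at least $t$ touching pairs. Throughout, $n\ge3$.

### Previous results

Pach and Tóth [7] proved that
$$F(n,t)\ge 10^{-5}\,\frac{t^2}{n^2}\qquad\text{for } t\ge 10n.$$
They also constructed families with at most $2t^2/n^2$ crossing pairs, for $n$ even and $t<n^2/4$ a multiple of $n$. To our knowledge, these are the best previously known bounds.

Related work concerns different quantities. Pach, Rubin and Tardos [6] and Bechler-Speicher [3] bound the number of crossing *points*. Ackerman and Keszegh [1] bound the number of touchings when any two curves meet at most once.

### New results

Our first bound needs no assumption on $t$. For $c=0$ it is Euler's bound $t\le 3n-6$.

**Theorem 1.** *If $n$ curves determine $t$ touching pairs and $c$ crossing pairs, then*
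$$t\le (n-2)\left(2+\sqrt{4c+1}\right).$$
*Equivalently, if $d=t/(n-2)\ge3$, then $c\ge (d-1)(d-3)/4$.*

In the range $t\ge10n$ of [7], this gives $c\ge 0.1575\,t^2/n^2$.

To state the exact results, put, for $k\ge2$,
$$c_k=\binom{\lfloor k/2\rfloor}{2}+\binom{\lceil k/2\rceil}{2}=\left\lfloor\frac{(k-1)^2}{4}\right\rfloor,\qquad t_k(n)=(k+1)(n-k)-1+\left\lfloor\frac{k^2}{4}\right\rfloor .$$
Note that $c_2=0$, $t_2(n)=3n-6$ and $c_{k+1}-c_k=\lfloor k/2\rfloor$.

**Theorem 2.** *Let $k\ge2$ and $n\ge \frac72k+2$, and put $\lambda=\frac{n-k-2}{\lfloor k/2\rfloor}-1$. Every family of $n$ curves satisfies*
$$t\le t_k(n)+\lambda(c-c_k).$$
*Moreover, $T(n,c_k)=t_k(n)$ and $F(n,t_k(n))=c_k$.*

**Corollary 3.** *Uniformly for $0\le t\le\frac{11}{49}n^2$,*
$$\sqrt{F(n,t)}=\frac{n-\sqrt{n^2-3t}}{3}+O(1).$$
*In particular, $F(n,t)=(\frac14+o(1))\,t^2/n^2$ when $t/n\to\infty$ and $t/n^2\to0$.*

Every integer $c\ge0$ can be written uniquely as $c=c_k+r$ with $k\ge 2$ and $0\le r<\lfloor k/2\rfloor$. We write $y_+=\max(y,0)$.

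**Theorem 4.** *If $k\ge2$, $0\le r<\lfloor k/2\rfloor$ and $n\ge 9\cdot10^4\,k$, then*
$$T(n,c_k+r)=t_k(n)+(2r-1)_+ .$$
*Consequently, if $3n-6<t\le10^{-5}n^2$ and $k\ge2$ is the least integer with $t\le t_{k+1}(n)$, then*
$$F(n,t)=\min\left\{c_k+1+\left\lfloor\frac{t-t_k(n)}2\right\rfloor,\ c_{k+1}\right\}.$$

For $t\le 3n-6$ we have $F(n,t)=0$.

**Methods.** The main step is a symmetrization, in the spirit of Zykov [9] and Motzkin and Straus [8], which turns any family into a weighted planar graph. For Theorem 4 we also use the Caro–Wei random independent set and the permutation proof of Bollobás's set-pair inequality [4]. See [2] for both ideas. We reprove what we need from them. Apart from standard facts on planar graphs, the only result used without proof is a lemma of Erdős [5], stated in Section 6.

**Notation.** We regard a family $V$ of curves as the vertex set of its *touching graph* $G_t$ and its *crossing graph* $G_c$. For $X\subseteq V$, let $t(X)$ and $c(X)$ count the touching and crossing pairs inside $X$. For disjoint $X,U$, let $t(X,U)$ count the touching pairs between them. A set is *independent* if it contains no crossing pair.

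## 2. Planarity and constructions

The upper bounds use only the following geometric fact, which is also the starting point of [7].

**Lemma 5.** *The touching graph of an independent set is planar.*

*Proof.* Shorten the curves to compact arcs whose interiors contain all the intersection points. Their union is a finite plane graph. At each intersection point, the two branches of either curve are consecutive in the cyclic order. We can therefore split the point into two adjacent vertices, one on each curve, and preserve planarity. The curves are now disjoint paths. Contracting each path, and discarding parallel edges, gives the touching graph. ∎

For a graph $H$ with vertex weights $x_v$, put
$$P_H(x)=\sum_{uv\in E(H)}x_ux_v .$$

**Lemma 6.** *Let $H$ be planar, with positive integer weights $x_v$. There is a family of $\sum_v x_v$ curves with $P_H(x)$ touching pairs and $\sum_v\binom{x_v}2$ crossing pairs.*

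*Proof.* Thicken a polygonal plane drawing of $H$ and cut each thickened edge in the middle. This gives polygonal discs $D_v$ with disjoint interiors, such that $D_u\cap D_v$ is a segment if $uv\in E(H)$ and is empty otherwise.

We draw $x_v$ curves in $D_v$. On each segment $D_u\cap D_v$ choose $x_ux_v$ distinct interior points. Assign one of them to each pair consisting of a curve of $D_u$ and a curve of $D_v$.

Start the curves of $D_v$ as pairwise crossing segments in its interior. Continue each as a simple polygonal arc that runs close to $\partial D_v$, visits its assigned points in cyclic order, meets $\partial D_v$ nowhere else, and ends in the interior. A generic choice gives general position.

Curves in the same disc cross. Curves in adjacent discs have exactly one common point, where they touch. All other pairs are disjoint. ∎

We apply Lemma 6 to obtain a two-sided refinement of the construction in [7]. Take two adjacent vertices of weights $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$, and join both to every vertex of a path. This graph is planar. Give the path total weight $m=n-k$, with weight $2$ on $r$ consecutive interior vertices and weight $1$ elsewhere.

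The path edges contribute $m-1$ to $P_H(x)$ if $r=0$, and $m+2r-2$ if $r\ge1$. Therefore
$$T(n,c_k+r)\ge t_k(n)+(2r-1)_+\qquad\text{whenever } n\ge k+2r+2. \tag{1}$$

## 3. Reduction to weighted planar graphs

### Symmetrization

Start with weight $x_v=1$ on every curve. While there is a crossing pair $uv$ with $x_u,x_v>0$, choose one and replace $(x_u,x_v)$ by
$$(x_u+x_v,\,0)\ \text{ with probability }\frac{x_u}{x_u+x_v},\qquad (0,\,x_u+x_v)\ \text{ otherwise.}$$

Each step permanently empties one vertex. Hence the process stops, and no crossing pair is used twice. The total weight of each component of $G_c$ is preserved. The final support is independent, so its touching graph $H$ is planar.

**Lemma 7.** *The final weights satisfy $\mathbb E\,P_H(x)=t$ and $\mathbb E\sum_v\binom{x_v}2=c$.*

*Proof.* Consider
$$P(x)=\sum_{uv\in E(G_t)}x_ux_v,\qquad C(x)=\sum_{uv\in E(G_c)}x_ux_v+\sum_v\binom{x_v}2 .$$
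Initially these equal $t$ and $c$. At the end they equal the two quantities in the statement.

In a step using the crossing pair $uv$, the polynomial $P$ has no term $x_ux_v$, and
$$x_ux_v+\binom{x_u}2+\binom{x_v}2=\binom{x_u+x_v}2$$
does not change. All other terms of $P$ and $C$ are affine in $(x_u,x_v)$. The step preserves the conditional expectations of $x_u$ and $x_v$, and hence those of $P$ and $C$. ∎

### A weighted form of Euler's bound

**Lemma 8.** *Let $H$ be a planar graph on $[N]=\{1,\dots,N\}$, where $N\ge3$, with integer weights $x_1\ge\dots\ge x_N\ge1$ of sum $n$. Put $j=x_1+x_2$ and $s=\sum_{i\ge3}\binom{x_i}2$. Then*
$$P_H(x)\le t_j(n)+4s.$$

*Proof.* For $l\ge4$ let $g(l)=\lceil (l+4)/3\rceil$. Then $3\le g(l)<l$, and $g(l)\le i$ if and only if $l\le 3i-4$. Let $H^*$ be the graph on $[N]$ in which $1$ and $2$ are adjacent to all other vertices, and whose remaining edges are $\{g(l),l\}$ for $4\le l\le N$. It need not be planar. We first show that $P_H(x)\le P_{H^*}(x)$.

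For a graph $G$ on $[N]$, let $e_G(i,l)$ count the ordered adjacent pairs $(u,v)$ with $u\le i$ and $v\le l$. Put $\delta_i=x_i-x_{i+1}\ge0$, where $x_{N+1}=0$. Then
$$2P_G(x)=\sum_{i,l}\delta_i\delta_l\,e_G(i,l).$$
By symmetry it suffices to prove $e_H(i,l)\le e_{H^*}(i,l)$ for $i\le l$. This is clear for $i\le2$.

Let $i\ge3$. In $e_G(i,l)$, edges inside $[i]$ are counted twice, and edges between $[i]$ and $[l]\setminus[i]$ are counted once. Thus
$$e_{H^*}(i,l)=2(3i-6)+2(l-i)+\min\{l-i,\ 2i-4\}.$$
Euler's bounds for planar graphs and for bipartite planar graphs give
$$e_H(i,l)\le(3i-6)+(3l-6),\qquad e_H(i,l)\le 2(3i-6)+(2l-4).$$
The smaller of these two bounds equals $e_{H^*}(i,l)$, as required.

For all integers $y,z$ we have $yz\le y+\binom y2+\binom z2$, because the difference is $(z-y)(z-y-1)/2\ge0$. Each vertex lies in at most four of the edges $\{g(l),l\}$. Hence
$$\sum_{l\ge4}x_lx_{g(l)}\le\sum_{l\ge4}x_l+4s\le n-j-1+4s.$$
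It follows that
$$P_{H^*}(x)\le x_1x_2+j(n-j)+n-j-1+4s\le t_j(n)+4s. \qquad ∎$$

**Proposition 9.** *For every family of $n$ curves there are random integers $j,s$ such that*
$$2\le j<n,\qquad 0\le4s\le(j-2)(n-j),$$
*and*
$$t\le\mathbb E\,[\,t_j(n)+4s\,],\qquad c\ge\mathbb E\,[\,c_j+s\,].$$

*Proof.* Symmetrize the family. If the outcome has fewer than three vertices, split its weights into three positive integers in total and put these on a triangle. This does not decrease $P_H(x)$ and does not increase $\sum\binom{x_v}2$.

Now define $j,s$ as in Lemma 8. We have $\binom{x_1}2+\binom{x_2}2\ge c_j$ and
$$4s\le2(x_2-1)(n-j)\le(j-2)(n-j).$$
The result follows from Lemmas 7 and 8. ∎

## 4. Proofs of Theorems 1 and 2 and Corollary 3

**Proof of Theorem 1.** The function $c\mapsto\sqrt{4c+1}$ is increasing and concave, and $4c_j+1\ge(j-1)^2$. By Proposition 9 and Jensen's inequality, it suffices to prove
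$$t_j(n)+4s\le(n-2)\left(2+\sqrt{(j-1)^2+4s}\right) \tag{2}$$
for $2\le j<n$ and $0\le 4s\le(j-2)m$, where $m=n-j$.

Write the square root as $j-1+u$. Then $4s=u(u+2j-2)$, and the bound on $s$ gives $0\le u\le m/2$. Also,
$$t_j(n)\le(n-2)(j+1)-\frac{(j-2)(3j+2)}4 .$$
Since $4s-(n-2)u=u(u+j-m)$, inequality (2) follows from
$$u(u+j-m)\le\frac{(j-2)(3j+2)}4 .$$
If $j=2$, then $s=u=0$ and this holds. If $j\ge3$, the left side is at most $u(j-u)\le j^2/4$, which is at most the right side. ∎

**Proof of Theorem 2.** The assumption on $n$ gives $\lambda\ge4$. By Proposition 9,
$$t-\lambda c\le\max_{j\ge2}\big(t_j(n)-\lambda c_j\big).$$
The successive differences are
$$\big(t_{j+1}(n)-\lambda c_{j+1}\big)-\big(t_j(n)-\lambda c_j\big)=n-j-2-(\lambda+1)\lfloor j/2\rfloor .$$
They decrease with $j$ and vanish at $j=k$. So the maximum is attained at $j=k$, which proves the inequality. Together with (1) for $r=0$, it gives both equalities. ∎

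**Proof of Corollary 3.** Let $\varphi(y)=2ny-3y^2$ and $a=\frac13(n-\sqrt{n^2-3t})$. Then $\varphi(a)=t$ and $0\le a\le n/7$. We have $\varphi'\ge n/2$ on $[0,n/4]$, and, for $2\le k<n$,
$$t_k(n)=\varphi(k/2)+O(n),\qquad \sqrt{c_k}=k/2+O(1).$$

Let $D$ be a sufficiently large absolute integer constant, and assume, as we may, that $n$ is large. For $k=\lceil2a\rceil+D$ we have $t_k(n)\ge t$, so (1) gives $\sqrt{F(n,t)}\le a+O(1)$.

Now let $k=\lfloor2a\rfloor-D$. If $k\ge2$, then $t_k(n)\le t$ and $n\ge\frac72k+2$, so Theorem 2 gives $\sqrt{F(n,t)}\ge a-O(1)$. If $k<2$, this bound is trivial. ∎

## 5. The structure of near-extremal families

Theorem 2 interpolates linearly between $t_k(n)$ and $t_{k+1}(n)$. Theorem 4 asserts that almost all of this increase occurs at the last step. To prove it we need structural information.

Call a set of $k$ curves a *$k$-core* if it contains no independent triple.

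**Proposition 10.** *Let $k\ge4$ and $n\ge9\cdot10^4k$. Every family of $n$ curves with $c<c_{k+1}$ and $t\ge t_k(n)$ contains a $k$-core.*

*Proof.* First let $k=4$. If some curve belongs to all crossing pairs, then Lemma 5 gives $t\le 3(n-1)-6+(n-1)<t_4(n)$, a contradiction. So $G_c$ contains two disjoint edges or a triangle. Two disjoint edges form a $4$-core, and so does a triangle together with any fourth curve.

From now on let $k\ge5$. Put $\Gamma=(k^2-4)/2$, so that $2c\le\Gamma$.

Let $w_v$ be one plus the degree of $v$ in $G_c$. Let $U$ consist of $10k$ curves with the largest values of $w_v$, and put
$$X=V\setminus U,\qquad L=|X|,\qquad W=\max_{v\in X}w_v .$$
For $z\in U$, let $d_z$ be the number of curves of $X$ that touch $z$. Define
$$\rho_z=\frac{(d_z-3W)_+}{L}\in[0,1],\qquad R=\sum_{z\in U}\rho_z,\qquad\sigma=\sum_{z\in U}\frac{\rho_z}{w_z}.$$

**Step 1: three consequences of planarity.** We claim that
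$$\sigma\le2,\qquad t(X)\le3WL,\qquad\text{and}\qquad t(X)\le(3-\sigma)L\ \text{ if }W=1. \tag{3}$$

Give the curves independent uniform labels $\xi_v\in[0,1]$. Let $I$ be the set of curves whose label exceeds the labels of all curves crossing them. Then $I$ is independent and $\Pr(v\in I)=1/w_v$.

Let $u\ne v$ be non-crossing. Given $\xi_u$ and $\xi_v$, the probability that both lie in $I$ is at least $\xi_u^{w_u-1}\xi_v^{w_v-1}$. Indeed, a curve crossing both contributes the factor $\min(\xi_u,\xi_v)\ge\xi_u\xi_v$. Integrating, we obtain
$$\Pr(u,v\in I)\ge\frac1{w_uw_v}.$$

Let $U^+=\{z\in U:\rho_z>0\}$. For $v\in I\cap X$, let $\delta_v$ count the curves of $I\cap U^+$ that touch $v$. Apply the bipartite Euler bound to $I\cap U^+$ and the vertices $v$ with $\delta_v\ge3$. It gives $\sum_v(\delta_v-2)_+\le2|I\cap U^+|$, and hence
$$\sum_{v\in I\cap X}w_v\delta_v\le2\sum_{v\in I\cap X}w_v+2W|I\cap U^+| .$$
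Taking expectations,
$$\sum_{z\in U^+}\frac{d_z}{w_z}\le2L+2W\sum_{z\in U^+}\frac1{w_z}.$$
Since $d_z=\rho_zL+3W$ on $U^+$, we get $\sigma\le2$.

The graph $G_t[I\cap X]$ is planar, so it has an orientation with all outdegrees at most $3$. The sum of $w_uw_v$ over its edges is therefore at most $3W\sum_{v\in I\cap X}w_v$. Taking expectations gives $t(X)\le3WL$.

If $W=1$, then $X\subseteq I$ always, and planarity gives
$$t(X)+\sum_{z\in I\cap U^+}d_z\le3L+3|I\cap U^+| .$$
Taking expectations gives the last part of (3).

**Step 2: the curves of $X$ cross nothing.** Theorem 2, applied to $U$, gives $t(U)\le t_k(10k)+10k$. Since $t\ge t_k(n)=t_k(10k)+(k+1)L$, we obtain
$$t(X)+t(X,U)\ge(k+1)L-10k .$$
Also $t(X,U)\le RL+30kW$ and $40k/L<0.001$. Therefore
$$R+\frac{t(X)}L\ge k+1-0.001\,W. \tag{4}$$
By (3), this implies $R\ge k+1-4W$.

Put $h=k/2$ and consider the following sum of nonnegative terms:
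$$S=\sum_{z\in U}\left(\rho_z\frac{(w_z-h)^2}{w_z}+(w_z-1)(1-\rho_z)\right).$$
Expanding, and using $\sum_z(w_z-1)\le2c\le\Gamma$ and $\sigma\le2$, we find
$$(k-1)R+S=h^2\sigma+\sum_{z\in U}(w_z-1)\le h^2\sigma+\Gamma\le k^2-2. \tag{5}$$
In particular $R<k+1$. Since $w_z\ge W$ on $U$,
$$8k(W-1)\le(W-1)(10k-R)\le S\le k^2-2-(k-1)(k+1-4W)<4kW .$$
Hence $W=1$.

Put $\kappa=k-2$. Now (3) and (4) give
$$R-\sigma\ge\kappa-0.001. \tag{6}$$
Substituting into (5), and using $h^2-(k-1)=\kappa^2/4$ and $\sigma\le 2$, we get
$$S\le\frac{\kappa^2}{4}\sigma+\Gamma-(k-1)(\kappa-0.001)\le\kappa+0.001(k-1)\le1.01\,\kappa. \tag{7}$$

**Step 3: a set of at most $k+17$ curves has many touchings with $X$.** Let
$$U'=\{z\in U:\ w_z-1\ge\kappa/16\},\qquad R'=\sum_{z\in U'}\rho_z,\qquad\sigma'=\sum_{z\in U'}\frac{\rho_z}{w_z}.$$
By (7), $\sum_{z\in U'}(1-\rho_z)\le16.16$. As $R<k+1$, it follows that
$$|U'|\le k+17. \tag{8}$$

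We claim that
$$R'>k-0.9. \tag{9}$$
Put $\tau=\sum_{z\in U\setminus U'}\rho_z(w_z-1)/w_z$. If $k\le18$, then $w_z=1$ on $U\setminus U'$, so $\tau=0$. For every $k$, a curve $z\in U\setminus U'$ satisfies $h-w_z>7\kappa/16$, and therefore
$$w_z-1<\frac\kappa{16}<\frac{16}{49\kappa}(h-w_z)^2 .$$
Thus (7) gives $\tau\le16S/(49\kappa)<0.33$.

By the Cauchy–Schwarz inequality,
$$R'^2\le\sigma'\sum_{z\in U'}\rho_zw_z\le\sigma'(R'+\Gamma).$$
Since $R'-\sigma'=R-\sigma-\tau$, inequality (6) yields
$$k-2.001-\tau\le R'-\frac{R'^2}{R'+\Gamma}.$$
The right side increases with $R'$. So if (9) fails, then
$$\psi:=\frac{(k-0.9)^2}{k^2/2+k-2.9}\le1.101+\tau .$$

However, $\psi>1.11$ for $k\ge5$, because $0.445k^2-2.91k+4.029>0$ there. Also $\psi>1.5$ for $k\ge19$, because $0.25k^2-3.3k+5.16>0$ there. These contradict the respective bounds $\tau=0$ for $k\le18$ and $\tau<0.33$ for $k\ge19$. This proves (9).

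**Step 4: finding the core.** For $v\in X$, let $N_v$ be the set of curves of $U'$ that touch $v$. Let $Y=\{v\in X:|N_v|\ge k\}$. By (8) and (9),
$$(k-0.9)L<t(X,U')\le(k-1)L+18|Y| .$$
Since $L\ge89990k\ge449950$, we obtain
$$|Y|>\frac L{180}>2280=2\binom{20}3 .$$

Suppose there is no $k$-core. Then, for each $v\in Y$, the set $N_v$ contains an independent triple $Q_v$. The set $M_v=U'\setminus N_v$ has at most $17$ elements.

In a uniformly random ordering of $U'$, all of $Q_v$ precedes all of $M_v$ with probability at least $1/\binom{20}3$. Hence in some ordering this happens for three distinct curves $v_1,v_2,v_3\in Y$. Among their three triples, let $Q$ be one whose last element comes earliest.

Then $Q$ precedes each $M_{v_i}$, so $Q\subseteq N_{v_i}$ for $i=1,2,3$. Since $W=1$, the set $Q\cup\{v_1,v_2,v_3\}$ is independent. Its touching graph contains $K_{3,3}$, contradicting Lemma 5. ∎

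## 6. Proof of Theorem 4

We need a sharper version of Lemma 8 when two weights dominate.

**Lemma 11.** *Let $H$ be a planar graph on $\{p,q\}\cup A$, where $A\neq\emptyset$, with positive integer weights. Suppose that $x_p=x_q=b$ and $\sum_{v\in A}(x_v-1)\le b-1$. Put $m=\sum_{v\in A}x_v$ and $s=\sum_{v\in A}\binom{x_v}2$. Then*
$$P_H(x)\le b^2+(2b+1)m-1+2s,$$
*and the inequality is strict if $s>0$.*

*Proof.* Write $y_v=x_v-1$, $f=b-1$ and $Y=\sum_{v\in A}y_v\le f$. Then $m=|A|+Y$, and
$$P_H(x)=|E(H)|+\sum_v y_v\deg v+\sum_{uv\in E(H)}y_uy_v . \tag{10}$$
The first term is at most $3|A|$.

Let $A_0\subseteq A$ be the set of common neighbours of $p$ and $q$, and let $A_1=A\setminus A_0$. Since $H$ contains no $K_{3,3}$, each vertex of $A$ has at most two neighbours in $A_0$. Thus $\deg v\le4+|A_1|$ for $v\in A$. Also $\deg p+\deg q\le2+2|A|-|A_1|$. As $Y\le f$, the second term of (10) is at most
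$$f(2+2|A|)+4Y.$$

The third term has the following contributions.

- The edge $pq$, if present, contributes $f^2$.
- For $v\in A_0$, the edges $vp$ and $vq$ contribute $2fy_v$.
- For $v\in A_1$, all edges at $v$ together contribute at most $y_v(f+Y)\le2fy_v$.
- The edges inside $A_0$ contribute at most $\sum_{v\in A_0}y_v^2$, since $H[A_0]$ has maximum degree at most $2$.

Hence
$$\sum_{uv\in E(H)}y_uy_v\le f^2+2fY+\sum_{v\in A}y_v^2. \tag{11}$$
Adding the three bounds and using $2s=Y+\sum_{v\in A}y_v^2$ gives the stated inequality.

Suppose $s>0$, so that $f\ge Y>0$. Equality in (11) requires that $pq$ is an edge, that $y$ vanishes on $A_1$, and that the bound for $A_0$ is tight. If $pq$ is an edge, then $H[A_0]$ has no cycle, since a cycle together with $p,q$ would give a $K_5$ minor. So $H[A_0]$ is a disjoint union of paths. On a path with values $y_1,\dots,y_l$,
$$\sum_{i=1}^l y_i^2-\sum_{i=1}^{l-1}y_iy_{i+1}=\frac12\Big(y_1^2+y_l^2+\sum_{i=1}^{l-1}(y_i-y_{i+1})^2\Big),$$
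which is positive unless all the values vanish. As $Y>0$, equality is impossible. ∎

We also use the following lemma of Erdős [5].

> A triangle-free graph on $k$ vertices that is not bipartite has at most $\lfloor(k-1)^2/4\rfloor+1$ edges.

**Proof of Theorem 4.** The lower bound on $T$ is (1), and the case $r=0$ follows from Theorem 2. So let $r\ge1$, which implies $k\ge4$.

Consider a family with $c\le c_k+r$. We must show that $t\le t_k(n)+2r-1$, and may assume that $t\ge t_k(n)$. By Proposition 10 there is a $k$-core $K$. Put $A=V\setminus K$ and $m=n-k$. The graph $J$ of non-crossing pairs in $K$ is triangle-free.

*Case 1: $J$ is not bipartite.* By Erdős's lemma, $|E(J)|\le c_k+1\le\lfloor k^2/4\rfloor$, and
$$c(K)\ge\binom k2-c_k-1=c_{k+1}-1\ge c.$$
So all crossing pairs lie inside $K$. Choose an edge $pq$ of $J$. Then $A\cup\{p,q\}$ is independent and spans at most $3m$ touching pairs. Bounding the remaining pairs trivially gives
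$$t\le3m+(k-2)m+|E(J)|-1\le t_k(n).$$

*Case 2: $J$ is bipartite.* Then $K$ is partitioned into two cliques $B_1,B_2$ of $G_c$, of sizes $\lceil k/2\rceil+i$ and $\lfloor k/2\rfloor-i$ for some $i\ge0$. These cliques contain at least $c_k+i$ crossing pairs.

Let $e$ be the number of other crossing pairs with an end in $K$, and let $f=c(A)$. Then
$$e+f\le r-i<|B_2|\le|B_1| .$$
Each of these $e$ pairs has at most one end in each clique. We can therefore choose $B_1'\subseteq B_1$ and $B_2'\subseteq B_2$, each of size $b=f+1$, that avoid the ends of all these pairs.

Symmetrize the subfamily $V'=B_1'\cup B_2'\cup A$. The sets $B_1'$ and $B_2'$ are complete components of its crossing graph, so each collapses to one vertex of weight $b$. At most $f$ steps take place in $A$. The surviving vertices of $A$ therefore satisfy $\sum(x_v-1)\le f=b-1$, and Lemma 11 applies to every outcome.

Let $s=\sum_{v\in A}\binom{x_v}2$. Since $c(V')=2\binom b2+f$, Lemma 7 gives $\mathbb E s=f$. If $f>0$, then $s>0$ in every outcome. By Lemmas 7 and 11 and integrality,
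$$t(V')\le b^2+(2b+1)m-1+(2f-1)_+ .$$

The touching pairs not contained in $V'$ number at most $|B_1||B_2|-b^2+(k-2b)m$. Hence
$$t\le\lfloor k^2/4\rfloor+(k+1)m-1+(2f-1)_+\le t_k(n)+2r-1 .$$
This proves the formula for $T$.

Finally, let $3n-6<t\le10^{-5}n^2$, which forces $n>2\cdot10^5$. For $k_0=\lfloor n/90000\rfloor\ge2$ we have
$$t_{k_0+1}(n)\ge(k_0+1)(n-k_0-1)\ge\frac{n}{90000}\cdot0.9\,n\ge t.$$
So the integer $k$ in the statement is at most $k_0$, and the formula for $T$ applies to it. Moreover, $t_k(n)<t\le t_{k+1}(n)$.

The least $r$ with $t_k(n)+2r-1\ge t$ is $1+\lfloor(t-t_k(n))/2\rfloor$. If this $r$ is less than $\lfloor k/2\rfloor$, then $F(n,t)=c_k+r$. Otherwise $T(n,c_{k+1}-1)<t$, while $T(n,c_{k+1})\ge t$ by (1), so $F(n,t)=c_{k+1}$. ∎

## 7. The remaining range

By Lemma 5, no five curves pairwise touch. Turán's theorem therefore gives $t\le\frac38n^2$ for every family. We have not determined the asymptotics of $F(n,t)$ for $\frac{11}{49}n^2<t\le\frac38n^2$. In that range Proposition 9 still gives
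$$t-4c\le\max_{2\le j<n}\big(t_j(n)-4c_j\big)=\frac{n^2}7+O(n).$$

More generally, Lemmas 6 and 7 show that, for every $n$, the convex hull of the attainable pairs $(t,c)$ equals the convex hull of the pairs $\big(P_H(x),\sum_v\binom{x_v}2\big)$, where $H$ is planar and the positive integer weights $x_v$ sum to $n$. Every linear inequality between $t$ and $c$ thus reduces to a question about weighted planar graphs.
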